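\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{parskip}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\pmax}{\textsf{\textup{MAX}}\xspace}
\newcommand{\pmin}{\textsf{\textup{MIN}}\xspace}
\newcommand{\CVal}{\mathsf{CVal}_{\mathsf{priv}}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\F}{\mathbb F}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\let\eps\varepsilon

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Hidden-Role Games: An Elementary Proof\\ that the Mediator Can Be Removed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

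\begin{abstract}
In this paper, we give an elementary proof of the main theorem of Carminati,
Zhang, Farina, Gatti, and Sandholm on \emph{hidden-role games}: with private
communication and a coordinated adversarial minority, a trusted mediator does
not change the value, and equilibria can be computed efficiently. Their proof
cites general theorems on secure multi-party computation and verifiable secret
sharing. Ours uses neither. The players prepare a masked table of the mediator's
strategy before using any private information, and then look up its entries.
The analysis needs only polynomial interpolation and the fact that a nonconstant
affine function of uniform field elements is uniform. We obtain the polynomial
communication bound in the formal version of their theorem. For a constant
number of players, our communication is polylogarithmic after a one-time set-up.
Their main text announces a polylogarithmic bound with no such exception. Neither
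their proof nor ours gives this, and we show that it would settle an open problem
in cryptography.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}
Consider a group of agents who could coordinate optimally if they had one member
whom everybody trusted, but who know only that most of the group is loyal.

Carminati et al.~\cite{CZFGS} model such situations as \emph{hidden-role games},
a class that includes \emph{Mafia} and \emph{Avalon}. Chance secretly divides the
players into a team \pmax and a team \pmin of saboteurs who know one another.
Their main theorem says that a majority with private channels can do without the
trusted member. This reduces the hidden-role game to a two-player zero-sum game.
Our aim is to prove that theorem from first principles.

\paragraph{Related work.}
The model, the theorem, and the two-player game are all due to~\cite{CZFGS},
whose proof is the only one we know. Its first half is a revelation principle in
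the tradition of Forges~\cite{Forges} and Myerson~\cite{Myerson}. Its second half
replaces the mediator by secure multi-party computation (MPC), as in earlier work
on cheap talk~\cite{ADGH}. At every step of the game, the players run an MPC
protocol that reconstructs the mediator's state from robust shares, updates it,
and shares it again. The difficulty lies in the theorems of Rabin and
Ben-Or~\cite{RB} and Beaver~\cite{Beaver89} that are cited for this purpose. We
keep the first half, with a full proof, and replace the second.

\subsection{Main Contributions}\label{sec:contrib}
We give a self-contained proof of the following result.

\begin{theorem}[Informal; formal statement in Theorem~\ref{thm:main}]
Suppose that a game has $|H|$ nodes, private communication, and a coordinated
\pmin-team of at most $k<n/2$ of the $n$ players. Then adding a mediator does not
change its value, and the value can be computed in time $|H|^{O(k)}$.
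\end{theorem}

The theorem allows time $|H|^{O(k)}$. That is enough to write out the mediator's
whole strategy, and to search through all subsets of $2k+1$ players. Three
observations then remove the need for general MPC.
\begin{enumerate}
\item \emph{The mediator is a table.} Once its strategy is masked and placed in
sealed envelopes, the players only have to open envelopes. They never compute on
shared secrets during play.
\item \emph{An envelope is a single Shamir sharing.} To seal a bit $b$, share
$br$ for a random field element $r$. To read it, check whether some majority of
the shares interpolates to zero. No share is authenticated.
\item \emph{Filling the envelopes involves no private information.} It therefore
suffices to detect cheating, which we do by testing that $(xa)a'=(xa')a$. After a
failed test, everyone publishes everything, two players who contradict each other
are dismissed, and the rest start again.
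\end{enumerate}

\paragraph{The communication bound.}
Let $M$ be the size of the message space, $R$ the number of rounds per step, and
$\eps$ the precision. Two different bounds appear in~\cite{CZFGS}. Theorem~4.3
there announces $\log M=R=\polylog(|H|,1/\eps)$. Its formal version, Theorem~B.3,
which is the one proved, gives a bound polynomial in $\log(1/\eps)$, $\log|H|$,
and the size $N=\poly(|H|^k)$ of a circuit for the mediator. We prove the theorem
with the resulting bound $\poly(|H|^k,\log(1/\eps))$.\footnote{We do not pursue
the savings that are possible when the mediator happens to have a much smaller
circuit.} For constant $n$ we also obtain the polylogarithmic bound for $\log M$,
and for the number of rounds used in every step but the first. We do \emph{not}
obtain it for the first step. Proposition~\ref{prop:barrier} shows that doing so
would give private three-party protocols with polynomial communication for all
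functions.

\paragraph{Related works on MPC.}
The classical route to MPC with an honest majority~\cite{RB}, as streamlined by
Cramer et al.~\cite{CDDHR}, builds information checking, then verifiable secret
sharing, then proofs of correct multiplication with recovery from faults. Later
protocols~\cite{GSZ,EF} aim at efficiency and use dispute control or
authenticated shares. Our proof has none of these layers. Its ingredients are
nevertheless known ideas, and our contribution is to combine them into a short
complete argument.

Masked tables come from~\cite{NN,IKMOP}. The closest precedent for our envelopes
is the scheme of Cramer, Damg{\aa}rd, and Fehr~\cite{CDF}, later abstracted
in~\cite{CDFPW}, which shares a redundant encoding and tries all subsets of
shares. For one bit, the folklore encoding ``zero or random'' turns out to be
enough. Sharing and multiplication are those of~\cite{Shamir,BGW,GRR}, and the
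view of cheating as an additive error is from~\cite{GIPST}. Our test combines
Beaver's masking~\cite{Beaver91} with a secret random multiplier as
in~\cite{Chida}. Dismissing pairs is the player elimination
of~\cite{HMP,HM,BH}; see~\cite{IKPSY} for its use with an honest majority.

\subsection{Example}
With three players, an envelope containing $b$ is a random line $P$ over a large
field with $P(0)=br$. Each player holds one point of the line. To open the
envelope, all three announce their points at once. The reader draws the line
through each pair, and reads $0$ if one of these lines passes through the origin.
If $b=0$, the two loyal players supply such a line. If $b=1$, the saboteur can
create one only by guessing $r$.

\section{Preliminaries}
We recall the model of~\cite{CZFGS}.

\begin{definition}
A \emph{hidden-role game} $\Gamma$ is played by $n$ players on a finite tree $H$.
At a nonterminal node $h$, each player $i$ receives an observation $o_i(h)$,
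which determines its legal actions. The players and chance act simultaneously,
and the children of $h$ correspond to the joint actions. At the root only chance
acts, and it selects the set $K$ of \pmin-players. Every player learns its own
team, and the members of $K$ learn $K$. Each leaf carries a payoff in $[-1,1]$,
which \pmax maximizes and \pmin minimizes.
\end{definition}

We write $k$ for the largest possible size of $K$, and call the moves after the
root \emph{steps}. A player's \emph{information state} is the sequence of its
observations and actions in the steps so far, ending with its current
observation.

\begin{definition}
With \emph{private $(M,R)$-communication}, each step has $R$ rounds between the
observations and the actions. In a round, all players simultaneously broadcast
one of $M$ messages, and may send one such message privately to each other
player. Messages identify their senders, and everyone sees who wrote to whom.
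\end{definition}

A \emph{profile} specifies $M$, $R$, and the strategy that each player follows
when it is on \pmax. These strategies randomize independently. Team \pmin is
\emph{coordinated}: a single computationally unbounded \emph{adversary} knows the
profile, sees all that the members of $K$ see, and acts for them.

\begin{definition}
The \emph{value} of a profile is its expected payoff against a best-responding
adversary, and $\CVal(\Gamma)$ is the supremum of the values of all profiles. An
\emph{$\eps$-hidden-role equilibrium} is a profile of value at least
$\CVal(\Gamma)-\eps$.
\end{definition}

The game $\Gamma^*$ is $\Gamma$ with one more player, the \emph{mediator}, who is
always on \pmax and has no observations or actions other than messages. Bounds
are written for $k\ge1$; for $k=0$, read $k+1$ in place of $k$. Running times and
$\poly(\cdot)$ suppress factors polynomial in $n$ and in the bit length of the
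rational numbers in the input.

Besides basic facts on finite fields, we use one outside result. The value and an
optimal behavioral strategy of a two-player zero-sum extensive-form game with
perfect recall can be computed exactly in polynomial time~\cite{KMS}.

\section{Computing Hidden-Role Equilibria}
In this section, we state two bounds on the value and deduce the main theorem
from them.

\paragraph{Games with a mediator.}
Following~\cite{CZFGS}, we define a zero-sum game $\Gamma_0$ between the mediator
and the adversary. Chance selects $K$ as in $\Gamma$. Each step of $\Gamma$, at a
node $h$, becomes four phases.
\begin{enumerate}
\item Each player makes a \emph{report}. A \pmax-player $i$ reports $o_i(h)$. The
adversary sees the observations of $K$ and picks a legal report for each member
of $K$.
\item The mediator sees the reports and picks a \emph{recommendation} for each
player.
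\item The adversary sees the recommendations for $K$ and picks the actions of
$K$.
\item Chance acts, the \pmax-players obey their recommendations, and $h$
advances.
\end{enumerate}
The \emph{record} of player $i$ is the sequence of its reports and
recommendations. A report is \emph{legal} if it extends the record to an
information state that $i$ can have as a \pmax-player. The recommendation must
then be an action available at that state. The special report $\bot$ is always
legal, and after it all reports and recommendations of $i$ are $\bot$. The
mediator and the adversary remember all they have seen and done.

\begin{theorem}\label{thm:upper}
The game $\Gamma_0$ has at most $N_0:=4|H|(2|H|)^k$ nodes, and its value
satisfies $\CVal(\Gamma^*)\le\Val(\Gamma_0)$.
\end{theorem}

\paragraph{Simulating the mediator with envelopes.}
In the other direction, the players can carry out any strategy of the mediator by
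themselves.

\begin{theorem}\label{thm:lower}
Let $k<n/2$ and $0<\eps<1$, and let $\mu$ be a behavioral strategy of the
mediator in $\Gamma_0$. There is a profile for $\Gamma$ whose value is within
$\eps$ of the value of $\mu$, such that:
\begin{enumerate}
\item $\log M=O(k\log|H|+\log(n/\eps))$;
\item each step uses $O(nk\log|H|)$ rounds, apart from a set-up of
$\poly(|H|^k,\log(1/\eps))$ rounds at the start of the first step; and
\item given $\mu$, the profile can be computed and executed in time
$\poly(|H|^k,\log(1/\eps))$.
\end{enumerate}
\end{theorem}

Theorems~\ref{thm:upper} and~\ref{thm:lower} are proved in
Appendices~\ref{app:upper} and~\ref{app:lower}.

\begin{theorem}[Main theorem of~\cite{CZFGS}]\label{thm:main}
If $k<n/2$, then $\CVal(\Gamma)=\CVal(\Gamma^*)=\Val(\Gamma_0)$. This value can
be computed exactly in time $|H|^{O(k)}$ by solving the zero-sum game $\Gamma_0$,
which has size $|H|^{O(k)}$. An $\eps$-hidden-role equilibrium with the
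communication bounds of Theorem~\ref{thm:lower} can be computed and executed in
time $\poly(|H|^k,\log(1/\eps))$.
\end{theorem}
\begin{proof}
Solve $\Gamma_0$ using~\cite{KMS}, and apply Theorem~\ref{thm:lower} to an
optimal $\mu$. Since $\eps$ is arbitrary, this gives the first inequality in
\[
\Val(\Gamma_0)\le\CVal(\Gamma)\le\CVal(\Gamma^*)\le\Val(\Gamma_0).
\]
The second holds because the mediator can stay silent and be ignored, and the
third is Theorem~\ref{thm:upper}. So all three are equalities, and the profile of
Theorem~\ref{thm:lower} is an $\eps$-hidden-role equilibrium.
\end{proof}

\paragraph{The length of the set-up.}
The next result is not used in the proof. It explains the exception for the first
step in Theorem~\ref{thm:lower}. Suppose that players $1$ and $2$ hold
$x_1,x_2\in\{0,1\}^m$ and that player $3$ is to learn a bit $\phi(x_1,x_2)$. Two
input pairs \emph{look alike} to player $i\in\{1,2\}$ if they have the same
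$x_i$, and to player $3$ if $\phi$ has the same value on both. A protocol is
\emph{private} if, when everyone follows it, player $3$ errs with probability at
most $2^{-m}$, and each player's views on pairs that look alike to it are within
total variation distance $2^{-m}$.

\begin{proposition}\label{prop:barrier}
Suppose that all hidden-role games with $n=3$ and $k=1$ have $\eps$-hidden-role
equilibria with $\log M=R=\polylog(|H|,1/\eps)$. Then every function $\phi$ has a
private protocol with $\poly(m)$ bits of communication.
\end{proposition}

The proof is in Appendix~\ref{app:barrier}. Whether arbitrary functions can be
computed privately with polynomial communication is a long-standing
question~\cite{IK,BIKK}. To our knowledge it remains open for three parties. The
best bound we know is $m^{O(\log m)}$, which follows from recent work of Ball,
Podolskii, and Prior~\cite{BPP}.

\section{Conclusions and Future Research}
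We have shown that the mediator of a hidden-role game can be replaced by table
lookups, with no verifiable secret sharing and no authentication of shares. Two
questions remain.
\begin{enumerate}
\item How short can the set-up be? In particular, do the methods of~\cite{BPP}
give a bound quasipolynomial in $\log(|H|/\eps)$ for a constant number of
players?
\item Reading an envelope takes time exponential in $k$, which is harmless here.
Is there an equally simple envelope that can be read in polynomial time?
\end{enumerate}

\appendix

\section{Mediated Games and Proof of Theorem~\ref{thm:upper}}\label{app:upper}
The argument in this section follows~\cite{CZFGS}.

(\emph{Size}) A node of $\Gamma_0$ is determined by its phase, the node $h$
together with the actions already fixed at $h$, and the records of the members of
$K$. In a given phase, there are at most $|H|$ choices for $h$ with its fixed
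actions, since $H$ has fewer than $|H|$ edges. A record is determined by its
length, which is known from $h$ and the phase, and by its part before the first
$\bot$. That part is empty, an information state, or an information state
followed by an action, so it has at most $2|H|$ possible values. This gives the
bound $N_0$.

(\emph{Value}) Fix a profile $x$ for $\Gamma^*$. Let the mediator in $\Gamma_0$
privately run a copy of each of the $n+1$ strategies in $x$. At each step, it
hands the report of player $i$ to copy $i$ as an observation, lets the copies
talk for $R$ rounds, and recommends to $i$ the action chosen by copy $i$. A copy
that is handed $\bot$ sends fixed default messages from then on. Because reports
are legal, the other copies are always in situations where their strategies are
defined.

Let $y$ be any adversary strategy in $\Gamma_0$. The adversary in $\Gamma^*$ can
run $y$ together with the copies for $i\in K$. It feeds these copies the reports
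of $y$, connects them to the real channels, passes their actions to $y$ as
recommendations, and plays the actions chosen by $y$. In both games the same
$n+1$ programs receive the same inputs and exchange the same messages, so the
expected payoffs are equal. Hence the value of $x$ is at most that of this
mediator strategy, which is at most $\Val(\Gamma_0)$. \qed

\section{Sealed Envelopes and Proof of Theorem~\ref{thm:lower}}\label{app:lower}
We first show how to share the outputs of a circuit with random inputs, then turn
such sharings into envelopes, and finally put the mediator in the envelopes.

Messages are elements of a field $\F$ of order $M=q=2^\ell>2k+1$, and a missing
message is read as $0$. The recipients of the \pmax-players' messages will depend
only on public information, so seeing who wrote to whom reveals nothing. Distance
between distributions means total variation distance.

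\subsection{The Set-Up}
Identify the players $1,\dots,2k+1$ with distinct nonzero elements of $\F$. A
\emph{committee} is a set $C$ of $2\kappa+1$ of them, of whom at most $\kappa$
are on \pmin. The initial committee consists of all of them, with $\kappa=k$.

For the analysis, fix the chance move at the root and a pure adversary strategy.
Let $G$ consist of the first $\kappa+1$ \pmax-players in $C$, and let
$B=C\setminus G$, so that $|B|=\kappa$. The \emph{view} $V$ lists everything the
adversary has seen during the set-up, together with the coins and the sent and
received messages of the members of $B$.

A \emph{sharing} consists of one field element, or \emph{share}, held by each
member of $C$. Its \emph{polynomial} is the polynomial $P$ of degree at most
$\kappa$ through the shares of $G$, and its \emph{value} is $P(0)$. We write
$\sh{s}$ for a sharing with value $s$. The shares of $B$ need not lie on $P$, so
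every sharing has a value, however it was produced.

\begin{lemma}\label{lem:setup}
Let $A$ be an arithmetic circuit over $\F$ of size $S$ whose inputs are
independent and uniform. There is a protocol of $O(k^2S)$ rounds, using no
observations from the game, that ends with a publicly known committee holding a
sharing for each output of $A$. Moreover:
\begin{enumerate}
\item[(a)] $V$ determines the restriction $P|_B$ of the polynomial of each
sharing.
\item[(b)] With probability at least $1-(k+1)/q$ over $V$, the conditional joint
distribution of the shared values given $V$ is exactly that of the outputs of
$A$.
\end{enumerate}
\end{lemma}

\begin{proof}
A member \emph{deals} $z$ by choosing a uniform polynomial of degree at most
$\kappa$ with constant term $z$, and privately sending its value at $j$ to each
$j\in C$. Affine combinations of sharings are computed share by share. The
committee has three further operations.
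\begin{itemize}
\item \emph{Draw.} Every member deals a uniform element, and the sharings are
added.
\item \emph{Raw product $\sh{x}\otimes\sh{y}$.} Every member $j$ deals the
product of its two shares, creating a sharing $\sh{z_j}$. The result is
$\sum_j c_j\sh{z_j}$, where the Lagrange coefficients $c_j$ satisfy
$Q(0)=\sum_{j\in C}c_jQ(j)$ whenever $\deg Q\le2\kappa$.
\item \emph{Reveal.} All members broadcast their shares. The operation
\emph{fails} unless these lie on one polynomial of degree at most $\kappa$. If
they do, that polynomial is $P$, and everyone learns the value.
\end{itemize}
Whatever $B$ does, the following hold.
\begin{enumerate}
\item[(i)] \emph{$V$ determines $P|_B$ for every sharing.} If the dealer is in
$G$, these are the shares that $B$ received. If the dealer is in $B$, then $V$
contains the shares sent to $G$ and determines all of $P$. Affine combinations
preserve the property. This proves (a).
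\item[(ii)] \emph{Draws and raw products leak nothing, and the value of a draw is
uniform and independent of $V$ and all earlier values.} When a member of $G$
deals, the $\kappa$ shares sent to $B$ are uniform and independent of the dealt
value and of the past. The values dealt by $B$ are determined by $V$.
\item[(iii)] \emph{Revealing $\sh{s}$ leaks only $s$.} Indeed, $s$ and $P|_B$
determine $P$.
\item[(iv)] \emph{A raw product has value $xy+e$, where $V$ determines $e$.} If
$P_x$ and $P_y$ are the polynomials of the factors, then
$xy=\sum_{j\in C}c_jP_x(j)P_y(j)$. Hence
$e=\sum_{j\in B}c_j\bigl(z_j-P_x(j)P_y(j)\bigr)$, and (i) applies.
\end{enumerate}

(\emph{One attempt}) The committee draws the inputs of $A$ and evaluates its
gates in order. To multiply $\sh{x}$ by $\sh{y}$, it draws fresh $\sh{a}$ and
$\sh{a'}$ and computes
\[
\sh{p}=\sh{x}\otimes\sh{a},\qquad
\sh{\theta}=\sh{p}\otimes\sh{a'}-\bigl(\sh{x}\otimes\sh{a'}\bigr)\otimes\sh{a}.
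\]
It reveals $\theta$, then reveals $d=y-a$, and takes $\sh{p}+d\sh{x}$ as the
product. The attempt stops and \emph{fails} as soon as a reveal fails or
$\theta\ne0$. Failure is public, and does not occur if all members follow the
rules.

By (iv), there are $e_1,\dots,e_4$, determined by the view just before $\theta$
is revealed, such that $p=xa+e_1$ and
\[
\theta=(xa+e_1)a'+e_2-(xa'+e_3)a-e_4=e_1a'-e_3a+e_2-e_4 .
\]
By (ii), given that view, $(a,a')$ is uniform and independent of the inputs of
$A$. There are two cases.
\begin{itemize}
\item If $(e_1,e_3)\ne(0,0)$, then $\theta$ is uniform, and the test is passed
with probability at most $1/q$. Call passing such a test an \emph{escape}.
\item If $(e_1,e_3)=(0,0)$, then the view already determines $\theta$, and $d$ is
uniform and independent of the inputs of $A$. By (iii), revealing them does not
change the conditional distribution of the inputs. The result has the correct
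value $xa+(y-a)x=xy$.
\end{itemize}
The first test of the first kind either ends the attempt or is an escape. So an
attempt contains an escape with probability at most $1/q$, and $V$ determines
whether it does. Given the view of a successful attempt with no escape, induction
over the gates shows that the inputs are independent and uniform and that every
gate has its correct value.

(\emph{After a failure}) Every member broadcasts its coins and the private
messages it received in the attempt. From these, everyone computes what each
member should have sent. Two distinct members \emph{conflict} if a message that
one should have sent differs from what the other received, where we use the
published account for private messages and the actual message for broadcasts.

Two \pmax-players never conflict. But some pair does. Otherwise, by induction
over the rounds, the run in which all members follow the rules with the published
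coins would have the same broadcasts as the failed attempt, and such a run cannot
fail. Remove the first conflicting pair. It contains a \pmin-player, so what
remains is a committee with parameter $\kappa-1$. This committee makes a new
attempt with fresh coins.

A committee with $\kappa=0$ is a single \pmax-player and cannot fail. So there
are at most $k+1$ attempts, which proves (b). An attempt takes $O(S)$ rounds, and
publishing it takes $O(kS)$.
\end{proof}

\subsection{Envelopes}
Suppose that a trusted party secretly computes bits $b_1,\dots,b_L$ from fair
coins, using a Boolean circuit of size $S\ge L$, and seals each bit in an
envelope. An \emph{envelope profile} is a deterministic profile that may also ask
this party to open an envelope, either to one player or to everyone. The requests
depend only on public information, and no envelope is opened twice.

\begin{lemma}\label{lem:envelopes}
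Every envelope profile can be turned into an ordinary profile, using a set-up of
$O(k^2S\ell)$ rounds and one round per opening. For every adversary against the
ordinary profile there is an adversary against the envelope profile such that the
two distributions over leaves of $\Gamma$ are within distance $(k+1+4^kL)/q$.
\end{lemma}

\begin{proof}
For uniform $z\in\F$, the trace $z+z^2+z^4+\dots+z^{q/2}$ is a fair coin in
$\{0,1\}$. On $\{0,1\}$, addition and multiplication in $\F$ are XOR and AND. So
an arithmetic circuit of size $O(S\ell)$ with uniform inputs computes
\[
b_1r_1,\ \dots,\ b_Lr_L,
\]
where the $r_\nu$ are fresh uniform elements of $\F$. Apply
Lemma~\ref{lem:setup} to this circuit.

To open envelope $\nu$, the members send their shares of $\sh{b_\nu r_\nu}$ to
the recipient, or broadcast them if the opening is public. \emph{The recipient
reads $0$ if some $\kappa+1$ of these shares interpolate to a polynomial of
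degree at most $\kappa$ with constant term $0$, and reads $1$ otherwise.}

(\emph{Correctness}) Fix a view $V$ for which Lemma~\ref{lem:setup}(b) holds. If
$b_\nu=0$, the shares of $G$ make the recipient read $0$. Suppose that
$b_\nu=1$. Condition also on all the bits, the chance moves so far, and the
multipliers $r$ of the envelopes opened earlier. By
Lemma~\ref{lem:setup}(a), this fixes the polynomials of those envelopes, and
hence the play so far. Since messages within a round are simultaneous, it also
fixes the shares that $B$ now sends, and their differences from $P|_B$. By
linearity of interpolation, each set of $\kappa+1$ shares yields the constant
term $r_\nu$ plus a fixed offset. But $r_\nu$ is still uniform. So the envelope
is misread with probability at most $\binom{2\kappa+1}{\kappa+1}/q\le4^k/q$.

(\emph{Privacy}) An adversary facing the trusted party can imitate the real one
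as follows. It samples $V$ by running the entire set-up privately, which it can
do because the \pmax-players use no observations there. Whenever it is shown a
bit $b_\nu$, it picks a uniform $r_\nu$ and computes the shares of $G$ from
$b_\nu r_\nu$ and $P|_B$. The shares held by $B$ are determined by $V$. It gives
these shares to the real adversary and follows that adversary's choices.

If (b) holds for $V$, the two plays can be coupled to agree until an envelope is
misread. A union bound completes the proof.
\end{proof}

\subsection{The Mediator as a Table}
We now prove Theorem~\ref{thm:lower}. A \emph{word} is a string of
$w=\lceil\log_2N_0\rceil$ bits, and is sealed in $w$ envelopes.

(\emph{The tables}) Sample a pure strategy $\pi$ of the mediator by choosing an
action independently at each information set. Use $\lambda$ fair coins for each
choice, so that every probability is within $2^{-\lambda}$ of the one in $\mu$.
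There are at most $N_0$ pairs of an information set and an action. So against any
adversary, $\pi$ and $\mu$ give outcomes within distance $N_02^{-\lambda}$.

Let the mediator read the reports one at a time, so that step $t$ consists of the
$n$ \emph{turns} $\tau=(t-1)n+i$ for $i=1,\dots,n$. Its \emph{state} $s_\tau$
after turn $\tau$ lists all reports and recommendations so far. The
recommendations of step $t$ are included from turn $tn$ on. Every state that can
occur after a given turn is determined by some node of $\Gamma_0$. Hence states
can be named by words, as can the reports and recommendations of each player. The
strategy $\pi$ is then described by functions on words:
\[
s_\tau=f_\tau(s_{\tau-1},o_\tau),\qquad
\text{recommendation to player $i$ in step $t$}=g_{t,i}(s_{tn}).
\]
Here $s_0=0$, and $o_\tau$ is the word reported in turn $\tau$. The function
$f_\tau$ treats any word that is not a legal report as $\bot$. On arguments that
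cannot occur, the functions are $0$.

Choose independent uniform words $p_\tau$ and $m_\tau$ for all turns, and let
$m_0=0$. Seal each $p_\tau$, and each entry of the tables
\[
\hat f_\tau[s,o]=f_\tau(s\oplus m_{\tau-1},\,o\oplus p_\tau)\oplus m_\tau,
\qquad
\hat g_{t,i}[s]=g_{t,i}(s\oplus m_{tn}),
\]
where $s$ and $o$ range over all words. There are at most $n|H|$ turns, and each
table has at most $4^w$ entries. So a Boolean circuit of size
$S=\poly(N_0,\lambda)$, which can be built in that time, computes all the
contents from fair coins.

(\emph{The envelope profile}) The players maintain the public word
$\hat s_\tau=s_\tau\oplus m_\tau$, starting from $\hat s_0=0$. In turn $\tau$,
which belongs to player $i$:
\begin{enumerate}
\item $p_\tau$ is opened to player $i$;
\item player $i$ broadcasts $\hat o_\tau=o_\tau\oplus p_\tau$, where $o_\tau$ is
its observation; and
\item the entry $\hat f_\tau[\hat s_{\tau-1},\hat o_\tau]$, which equals
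$\hat s_\tau$, is opened to everyone.
\end{enumerate}
At the end of step $t$, the entry $\hat g_{t,i}[\hat s_{tn}]$ is opened to each
player $i$, who plays that action. (If a misreading ever yields an illegal
action, the player takes a default one.)

Consider any adversary against this profile. Nothing it sees before turn $\tau$
depends on $p_\tau$ or $m_\tau$. In that turn it sees $p_\tau$ if $i\in K$ and
$o_\tau\oplus p_\tau$ otherwise, followed by $s_\tau\oplus m_\tau$. Each of these
words is uniform given $\pi$ and the play so far. The broadcast of a player
$i\in K$ amounts to the report $\hat o_\tau\oplus p_\tau$, or $\bot$ if this is
illegal. The only other words opened to the adversary are the recommendations for
$K$. Thus an adversary in $\Gamma_0$ obtains exactly the same outcome
distribution against $\pi$ by generating the uniform words itself and submitting
those reports.

(\emph{Removing the trusted party}) Apply Lemma~\ref{lem:envelopes}, with
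$\lambda$ and $\ell$ chosen so that\footnote{For an explicit field, round $\ell$
up to the form $2\cdot3^j$. Then $X^\ell+X^{\ell/2}+1$ is irreducible over
$\F_2$.}
\[
N_02^{-\lambda}\le\eps/4\qquad\text{and}\qquad(k+1+4^kL)/q\le\eps/4 .
\]
Every adversary against the resulting profile is matched, within distance
$\eps/2$, by an adversary against $\mu$ in $\Gamma_0$. Payoffs lie in $[-1,1]$,
so the value of the profile is at least that of $\mu$ minus $\eps$. It is also at
most that of $\mu$ plus $\eps$. Indeed, the adversary can follow the protocol
while taking its reports and actions from a best response to $\mu$, and then an
envelope is misread only if its multiplier $r_\nu$ is $0$.

Finally, $L=O(n|H|w4^w)$, so we can take both $\lambda$ and $\ell=\log_2M$ to be
$O(k\log|H|+\log(n/\eps))$. The set-up takes
$O(k^2S\ell)=\poly(|H|^k,\log(1/\eps))$ rounds, and each step takes
$O(nw)=O(nk\log|H|)$ further rounds. Reading an envelope takes at most
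$4^k\le|H|^{2k}$ interpolations, and all other work is polynomial in $S$, $k$,
and $\ell$. \qed

\section{Connection to Private Computation}\label{app:barrier}
In this section, we prove Proposition~\ref{prop:barrier}. Given $\phi$, consider
the three-player game in which chance picks a scenario uniformly from the
following list. It draws $K$ at the root and the rest in the first step. In the
second and last step, every player names a bit. A \pmax-player observes only its
team and its input, if it has one.
\begin{enumerate}
\item (\emph{Correctness}) There is one scenario for each input pair $x$. Nobody
is on \pmin, and the inputs are $x$. The payoff is $0$ if player $3$ names
$\phi(x)$, and $-1$ otherwise.
\item (\emph{Privacy}) There is one scenario for each player $i$ and input pairs
$x^0,x^1$ that look alike to $i$. Player $i$ alone is on \pmin, and observes only
$x^0$ and $x^1$. The other players receive their inputs from $x^\beta$, for a
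secret fair coin $\beta$. The payoff is $-1$ if player $i$ names $\beta$, and $1$
otherwise.
\end{enumerate}
There are at most $2^{4m+2}$ scenarios, and $|H|=2^{O(m)}$. A mediator who
collects the inputs and sends the value of $\phi$ to player $3$ is always correct
in scenarios of the first kind, and reveals nothing about $\beta$ to the
adversary in those of the second. So $\CVal(\Gamma)\ge0$ by
Theorem~\ref{thm:main}.

Take an $\eps$-hidden-role equilibrium as in the hypothesis, with
$\eps=2^{-5m-2}$. Its three strategies form a protocol with
$O(R\log M)=\poly(m)$ bits of communication. Let the adversary follow this
protocol and then name the value of $\beta$ that is more likely given its view.
In a scenario of the first kind, the expected payoff is minus the error
probability. In one of the second kind, it is minus the distance between the
views of player $i$ on $x^0$ and $x^1$. These payoffs are all nonpositive, and
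their average is at least $-\eps$. So every error probability and every distance
is at most $2^{4m+2}\eps=2^{-m}$. \qed

\end{document}
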